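\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\bq}{\mathbf q}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{On static black hole uniqueness with a lens space at infinity}
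\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In five dimensions, the Schwarzschild--Tangherlini metric is the only asymptotically flat static vacuum black hole. For spacetimes with two commuting rotational symmetries, we show that this uniqueness survives the replacement of the sphere at infinity by a lens space $S^3/\Gamma$ if and only if $|\Gamma|\le2$. For every cyclic $\Gamma$ of order at least three, any number of black holes with arbitrary surface gravities can be in static vacuum equilibrium, without conical singularities. For $\Gamma\subset\mathrm{SU}(2)$ we find all solutions. One of them is a static vacuum black ring. Rigidity comes from a bound on Hankel determinants that confines the rod vectors to a parallelogram. Existence comes from an explicit family of metrics whose regular members maximise a concave function.
\end{abstract}
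\maketitle

\section{Introduction}

A static vacuum black hole in five dimensions is a Ricci-flat spacetime $-N^2dt^2+g$, where $g$ is a complete metric on a $4$-manifold $M$ whose compact boundary, the horizon, is the zero set of $N$. The horizon may be disconnected. If $g$ is asymptotically Euclidean and $N\to1$, the spacetime is the Schwarzschild--Tangherlini metric \cite{Hwang,GIS}. This extends the theorems of Israel \cite{Israel} and of Bunting and Masood-ul-Alam \cite{BM}. In particular there is no static black ring, and no static equilibrium of several black holes.

The proof relies on the positive mass theorem, which can fail when $g$ is \emph{asymptotically locally Euclidean} (ALE), with an end modelled on $\R^4/\Gamma$ \cite{LeBrun}. The quotient of the Schwarzschild--Tangherlini metric by $\Gamma$ is always a solution, and one asks which others exist. L\"u, Mei, and Pope \cite{LMP} found a second one, with a connected lens space horizon, for the ends $L(p,q)$ with $p\ge q+2\ge3$; see also Chen and Teo \cite{CT}. Khuri, Weinstein, and Yamada \cite{KWY} constructed bi-axisymmetric stationary ALE solutions with any number of horizons. They left open whether the conical singularities on the bounded parts of the axis can be removed.

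To our knowledge, it has remained unknown whether uniqueness holds for any non-trivial $\Gamma$, and whether several static black holes can be balanced in an ALE vacuum spacetime. The known static vacuum equilibria have other asymptotics: they are of Kaluza--Klein type \cite{EHO}, space-periodic \cite{KWY2}, or placed inside an expanding bubble \cite{AEV}. The recent multi-centred ALE solutions of \cite{TSS} are rotating and extremal.

We answer both questions for \emph{toric} black holes, that is, bi-axisymmetric ones in global Weyl coordinates as in \cite{KWY} (Definition~\ref{def:toric}). Their group $\Gamma$ is cyclic. All our solutions are smooth up to the horizon, so they have no conical singularities.

\begin{introthm}\label{thm:A}
Let $\Gamma\subset\mathrm O(4)$ be a finite cyclic group acting freely on $S^3$.
\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item If $|\Gamma|\le2$, every toric static ALE black hole with group $\Gamma$ is a quotient of the Schwarzschild--Tangherlini metric.
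\item If $|\Gamma|\ge3$, then for every $k\ge1$ and all $\kappa_1,\dots,\kappa_k>0$ there is a toric static ALE black hole with group $\Gamma$ whose horizon has exactly $k$ components, with these surface gravities, and which is not such a quotient.
\end{enumerate}
\end{introthm}

For the ends $L(p,1)$ we obtain a full classification.

\begin{introthm}\label{thm:B}
Let $\Gamma\subset\mathrm{SU}(2)$ be cyclic of order at least $3$. The toric static ALE black holes with group $\Gamma$ and $k$ horizon components form four families, all given by \eqref{eq:metric}. Each family has exactly one member for each list $(\kappa_1,\dots,\kappa_k)$ of surface gravities, ordered along the axis. For $k=1$ and given surface gravity there are exactly three solutions up to isometry, with the horizons $S^3/\Gamma$, $S^3$, and $S^1\times S^2$.
\end{introthm}

For arbitrary cyclic $\Gamma$ we determine exactly which rod vectors occur, and we show that uniqueness holds as soon as one horizon component is diffeomorphic to $S^3/\Gamma$ (Corollary~\ref{cor:general}). We do not classify all solutions for the remaining lens spaces, and we prove no uniqueness statement without symmetry.

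The rigidity statements rest on a \emph{diamond inequality}. Andersson, Dahl, and Nilsson proved such an inequality for toric Ricci-flat ALE $4$-manifolds \cite[Cor.~3.2]{ADN2}, using their closed formula in Hankel determinants \cite{ADN1}, and combined it with a count of lattice points in \cite{ADN3}. That formula does not allow horizons. We approximate each horizon by many short rods, and we prove a two-sided bound for the determinants that keeps the inequality strict in the limit. For existence we dress the bubble--black hole sequences of Elvang, Harmark, and Obers \cite{EHO} with one Belinski--Zakharov soliton \cite{BZ}. Their regularity conditions become the critical point equations of a function of the rod lengths. A potential of this kind was used for asymptotically flat instantons by Aksteiner \cite{Ak}. Ours is concave by the hypermetric inequalities, and it has an interior maximum when the rod vector of the bubbles lies in the diamond.

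\section{Toric static black holes and rod structures}\label{sec:rods}

\subsection{Toric static black holes}
A \emph{static black hole} $(M,g,N)$ is a complete connected Riemannian $4$-manifold with compact non-empty boundary, together with a smooth function $N\ge0$ that vanishes exactly on $\partial M$ and satisfies $N\operatorname{Ric}=\nabla^2N$ and $\Delta_gN=0$. On each component of $\partial M$ the function $|dN|$ is a positive constant, the \emph{surface gravity}. The black hole is \emph{ALE with group $\Gamma$} if, outside a compact set, $(g,N)$ tends to the flat metric of $\R^4/\Gamma$ and to $1$ at a polynomial rate, together with its derivatives.

On the half-plane $\{\rho\ge0\}$ put
\[
\zeta=z+i\rho,\quad \partial=\partial/\partial\zeta,\quad r=|\zeta|,\quad R_w=|\zeta-w|,\quad \mu^\pm_w=R_w\pm(z-w)\qquad(w\in\R).
\]
We regard functions of $(\rho,z)$ as axisymmetric functions on $\R^3$, and from now on $\Delta$ and $\nabla$ are the Euclidean operators.

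\begin{definition}\label{def:toric}
A static ALE black hole is \emph{toric} if a $2$-torus $\mathfrak t/2\pi\Lambda$ acts effectively on it, preserving $g$ and $N$, and the following hold.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item The orbit space is the half-plane, the action is free over $\{\rho>0\}$, and there
\[
g=g_{ab}\,d\phi^ad\phi^b+e^{2\nu}(d\rho^2+dz^2),\qquad N^2\det(g_{ab})=\rho^2 .
\]
\item Finitely many \emph{corners} divide the axis $\{\rho=0\}$ into \emph{rods}. A \emph{horizon rod} is the image of a component of $\partial M$. Over every other rod, an \emph{axis rod}, the stabiliser is a circle, generated by a primitive \emph{rod vector} in $\Lambda$.
\item The semi-infinite rods are axis rods, with vectors $v_-$ on the left and $v_+$ on the right. The determinant in (i) is normalised by $|\det(v_-,v_+)|=1$. With the angles $\phi_\pm$ dual to $v_\pm$, we have $|g-g_0|_{g_0}\to0$ as $r\to\infty$, where $g_0$ is the flat metric
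\[
g_0=(r+z)\,d\phi_-^2+(r-z)\,d\phi_+^2+(d\rho^2+dz^2)/(2r).
\]
\end{enumerate}
\end{definition}

This is the usual framework for bi-axisymmetric black holes \cite{HY,KWY}. We have $\Gamma=\Lambda/(\Z v_-+\Z v_+)$. Two horizon rods are never adjacent, and the vectors of two adjacent axis rods form a basis of $\Lambda$. A horizon between rods with vectors $v,v'$ is $S^1\times S^2$ if $v'=\pm v$. Otherwise it is a lens space whose fundamental group has the order $|\Gamma|\,|\det(v,v')|$.

For a Killing field $X$ that vanishes on a rod, or for $X=\partial_t$ on a horizon rod, let $\kappa(X)^2$ be the limit of $|\langle X,X\rangle|/(\rho^2e^{2\nu})$ on the rod. Then $\kappa(\partial_t)$ is the surface gravity. Smoothness along an axis rod with vector $v$ requires $\kappa(v)=1$, and therefore
\begin{equation}\label{eq:onrod}
e^{2\nu}N^2g(K,K)=\det(v,K)^2\qquad\text{on that rod, for all }K\in\mathfrak t .
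\end{equation}

\subsection{The reduced equations}
Let $\xi$ be a compactly supported step function on $\R$ with the jumps $\delta_a$ at the points $a$. Let $\theta_{ww'}$ be the angle between $\zeta-w$ and $\zeta-w'$. The classical Weyl potentials of $\xi$ are
\begin{equation}\label{eq:weyl}
\begin{aligned}
V_\xi&=-\frac12\int\frac{\xi(w)\,dw}{R_w}=\frac12\sum_a\delta_a\log\mu_a^-,\\
\gamma_\xi&=-\frac12\iint\xi(w)\xi(w')\frac{\sin^2(\theta_{ww'}/2)}{(w-w')^2}\,dw\,dw'=-\sum_{a<b}\delta_a\delta_b\log\cos\frac{\theta_{ab}}2 .
\end{aligned}
\end{equation}
They satisfy $\Delta V_\xi=0$ and $\partial\gamma_\xi=2i\rho(\partial V_\xi)^2$. We identify sets with their indicator functions, and write $\cH$ for the union of the closed horizon rods. Then $\gamma_\cH\le0$, and $e^{2\gamma_\cH}\asymp\rho^2$ near an interior point of $\cH$.

Put $U=\log N$, $G=N(g_{ab})$, and $\Phi=G/\rho$. We view $\Phi$ as a map into the hyperbolic plane of positive matrices of determinant $1$, in which $\diag(e^c,e^{-c})$ is a unit speed geodesic. The vacuum equations say that $U$ is harmonic, that $\Phi$ is a harmonic map, and that $\nu$ is given by a quadrature \cite{ER,KWY}.

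At a corner $c$ we use the coordinates $x=(\mu_c^+)^{1/2}$ and $y=(\mu_c^-)^{1/2}$. Thus $\rho=xy$, the left rod is $\{x=0\}$, and the right rod is $\{y=0\}$. By reflection in the two rods, $x+iy$ is a conformal coordinate on a surface without boundary, so $x$ and $y$ are comparable to the distances from the rods. Smoothness of $(g,N)$ thus shows that $U-V_\cH$ is bounded. It also shows that $\Phi$ is locally at bounded distance from the following models, written in a basis that contains the rod vectors present at the point:
\begin{itemize}[leftmargin=*]
\item $\diag(\rho,1/\rho)$ on an axis rod, and $\diag(x/y,y/x)$ at a corner between axis rods;
\item a constant on a horizon rod, $\diag(x,1/x)$ at its left end, and $\diag(y,1/y)$ at its right end.
\end{itemize}
In the one-vector cases the rod vector comes first and the second basis vector is arbitrary. Moreover $\dist(\Phi,\Phi_0)\to0$ at infinity, where $\Phi_0$ is the map of $g_0$. We call a map with these properties \emph{tame}. This notion depends only on the corners, on $\cH$, on the lines spanned by the rod vectors, and on $v_\pm$.

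A subharmonic function on $\{\rho>0\}$ that is locally bounded above near the axis extends subharmonically across it. Hence $U=V_\cH$. The quadrature then takes the form
\begin{equation}\label{eq:nuhat}
\partial\hat\nu=\frac i{4\rho}+\frac{i\rho}4\tr\bigl((G^{-1}\partial G)^2\bigr),\qquad\text{where}\quad\hat\nu=\nu+\tfrac12U-\tfrac34\gamma_\cH .
\end{equation}
So $G+e^{2\hat\nu}(d\rho^2+dz^2)$ is a Ricci-flat metric in four dimensions. The next lemma is Weinstein's uniqueness argument \cite{We}.

\begin{lemma}\label{lem:unique}
Two harmonic maps that are tame for the same data coincide. These data therefore determine $(g,N)$.
\end{lemma}

\begin{proof}
The distance between the maps is subharmonic and bounded, and it tends to $0$ at infinity. So it vanishes. Finally $U=V_\cH$, and the constant in $\nu$ is fixed by $2re^{2\nu}\to1$.
\end{proof}

\subsection{The diamond of the end}
Put $\|\alpha v_-+\beta v_+\|=|\alpha|+|\beta|$. As in \cite{ADN3}, we call the open unit ball of this norm the \emph{diamond}. Let $p=|\Gamma|$. After a change of the sign of $v_+$ if necessary, there is a basis $(u_0,v_+)$ of $\Lambda$ with
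\begin{equation}\label{eq:lattice}
v_-=pu_0+qv_+,\qquad 0\le q\le p/2,\qquad\gcd(p,q)=1 .
\end{equation}
The group $\Gamma$ is generated by the rotation through the angles $2\pi/p$ and $-2\pi q/p$. Every cyclic group acting freely on $S^3$ is conjugate to one of these. For $p\ge2$ it is conjugate into $\mathrm{SU}(2)$ exactly when $q=1$. The case $q=1$ of the following lemma is \cite[Lemma~5.1]{ADN3}.

\begin{lemma}\label{lem:lattice}
If $p\le2$, the diamond contains no non-zero point of $\Lambda$. If $p\ge3$, it contains $u_0$. If moreover $q=1$, then $\pm u_0$ are its only primitive points.
\end{lemma}

\begin{proof}
We have $p\|ju_0+lv_+\|=|j|+|lp-jq|$. This settles $p=1$. For $p\ge3$ we have $1+q<p$. If $q=1$, the right side is at least $|l|p$, so a lattice point of the diamond has $l=0$ and $2|j|<p$.
\end{proof}

\section{The diamond inequality}\label{sec:diamond}

In this section we prove the following.

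\begin{proposition}\label{prop:diamond}
In a toric static ALE black hole, the vector of every bounded axis rod lies in the diamond.
\end{proposition}

\subsection{Hankel determinants}
Put $\varpi(w)=(w-z-i\rho)/R_w$. For points $w_1<\dots<w_n$, weights $\omega_k>0$, and $0\le j\le n$, let
\[
\cX_j=\frac{\det\bigl(\sum_k\omega_k\varpi(w_k)w_k^{a+b}\bigr)_{0\le a,b<j}}{\det\bigl(\sum_k\omega_kw_k^{a+b}\bigr)_{0\le a,b<j}},\qquad \cX_0=1 .
\]
We use the closed formula of Andersson, Dahl, and Nilsson, together with their theorem that it realises every configuration of rod lines. The lines need not be rational, and no cone angles are prescribed.

\begin{theorem}[{\cite[Thm.~6.8, \S\S7, 9]{ADN1}}]\label{thm:ADN}
Let $w_1<\dots<w_n$, and let $L_0=\R v_-,L_1,\dots,L_n=\R v_+$ be lines in $\mathfrak t$ with $L_{j-1}\ne L_j$. There is a harmonic map $G/\rho$ that is tame for these corners and lines, with $\cH=\emptyset$, and that has the following form. There are $s\in\{0,\dots,n-1\}$, weights $\omega_k>0$, and a solution $\hat\nu$ of the differential equation in \eqref{eq:nuhat} such that, after a change of the sign of $v_+$ if necessary,
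\begin{equation}\label{eq:closed}
e^{2\hat\nu}G(v,v)=\tfrac14\bigl|(\alpha+\beta)\cX_{s+1}-(\alpha-\beta)\cX_s\bigr|^2\qquad\text{for }v=\alpha v_-+\beta v_+ .
\end{equation}
On each rod the kernel of this form is the prescribed line.
\end{theorem}

For a measure $\Sigma$ on $\R$ with values in the positive semidefinite $2\times2$ matrices, define a positive measure $\sigma$ on $\R^2$ and a function $\Psi_\Sigma(\rho,z)$ by
\[
d\sigma(w,w')=\tfrac12\tr\bigl(\adj(d\Sigma(w))\,d\Sigma(w')\bigr),\qquad
\Psi_\Sigma=\iint\Bigl|\frac{\varpi(w)-\varpi(w')}{w-w'}\Bigr|^2d\sigma .
\]
On the diagonal the quotient means $\varpi'(w)$.

\begin{lemma}\label{lem:hankel}
Let $j\in\{s,s+1\}$. There is such a measure $\Sigma$ on $\{w_1,\dots,w_n\}$, of total mass $\mathsf a\operatorname{Id}$ with $0\le\mathsf a\le w_n-w_1$, for which
\begin{equation}\label{eq:twosided}
1-\Psi_\Sigma\le|\cX_j|^2\le e^{-\Psi_\Sigma}.
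\end{equation}
At a point $z$ of a rod we also have
\begin{equation}\label{eq:tails}
\mathsf a\,|\cX_s+\cX_{s+1}|^2\le4\tr\Sigma(z,\infty),\qquad \mathsf a\,|\cX_s-\cX_{s+1}|^2\le4\tr\Sigma(-\infty,z).
\end{equation}
\end{lemma}

\begin{proof}
Let $e_0,\dots,e_{n-1}\in\R^n$ be the Gram--Schmidt orthonormalisation of the vectors $(\omega_k^{1/2}w_k^a)_k$, $0\le a<n$. Let $\Pi$ be the projection onto the span of $e_0,\dots,e_{j-1}$, and write $\varpi$ for the unitary matrix $\diag(\varpi(w_k))$. Then $\cX_j$ is the determinant of $\Pi\varpi$ on the range of $\Pi$. If $j\in\{0,n\}$, then $|\cX_j|=1$ and we take $\Sigma=0$.

Otherwise put $C=(1-\Pi)\varpi\Pi$, so that $|\cX_j|^2=\det(1-C^*C)$. The eigenvalues of $C^*C$ lie in $[0,1]$, so this determinant lies between $1-\tr C^*C$ and $\exp(-\tr C^*C)$. Moreover
\[
\tr C^*C=\tfrac12\sum_{k,l}\Pi_{kl}^2\,|\varpi(w_k)-\varpi(w_l)|^2 .
\]
With $e=e_{j-1}$ and $f=e_j$, the Christoffel--Darboux formula reads
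\[
(w_k-w_l)\Pi_{kl}=\mathsf a\bigl(f(k)e(l)-e(k)f(l)\bigr),\qquad 0<\mathsf a=\sum_k(w_k-w_1)e(k)f(k)\le w_n-w_1 .
\]
So $\tr C^*C=\Psi_\Sigma$ for $\Sigma=\mathsf a\sum_k(e(k),f(k))^T(e(k),f(k))\,\delta_{w_k}$. This proves \eqref{eq:twosided}.

On a rod, $\varpi e_s=-e_s+2e_s'$, where $e_s'$ is the restriction of $e_s$ to the indices with $w_k>z$. The determinant $\cX_{s+1}$ is linear in the column that comes from $e_s$, and its other columns have norm at most $1$. Hence $|\cX_{s+1}+\cX_s|\le2|e_s'|$. Since $e_s$ is one of $e$ and $f$, this gives the first inequality in \eqref{eq:tails}. The second one is symmetric.
\end{proof}

\subsection{Horizons as limits of short rods}
Fix a toric static ALE black hole, and choose independent vectors $k',k''\in\mathfrak t$ that are parallel to none of its rod vectors. Divide each horizon rod into $2m$ equal intervals, and give these the lines $\R k'$ and $\R k''$ in turn. Keep the axis rods unchanged. Theorem~\ref{thm:ADN} provides $G_m=\rho\Phi_m$ and $\hat\nu_m$ for these data.

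\begin{lemma}\label{lem:approx}
We have $\Phi_m\to\Phi$ smoothly on compact subsets of $\{\rho>0\}$.
\end{lemma}

\begin{proof}
Comparing the local models shows that the subharmonic function $\dist(\Phi_m,\Phi)+U$ is bounded above near the axis. Indeed, up to bounded terms, $-U$ and the distance are both $|\log\rho|$ on a new rod, both $|\log y|$ at the left end of a horizon rod, and both $|\log x|$ at its right end. At a new corner they are $|\log xy|$ and $|\log(x/y)|$. The function tends to $0$ at infinity, so
\begin{equation}\label{eq:distU}
\dist(\Phi_m,\Phi)\le-U\qquad\text{for all }m .
\end{equation}
By the interior estimates for harmonic maps into the hyperbolic plane \cite{Cheng}, every subsequence has a further subsequence that converges smoothly to a harmonic map $\Phi_\infty$, which also satisfies \eqref{eq:distU}.

We claim that $\Phi_\infty$ is bounded near each interior point of $\cH$. Let $\xi_m$ be $1$ on the rods with line $\R k'$ and $-1$ on those with line $\R k''$. The function $\log\Phi_m(k',k')$ is subharmonic, being a Busemann function composed with a harmonic map. Its difference with $V_{\xi_m}$ is locally bounded near the interior of $\cH$, so this difference is subharmonic on a fixed ball of $\R^3$ about the given point. On that ball it is at most $C-2U$, by \eqref{eq:distU} and $|V_{\xi_m}|\le-U$. Since $U$ is locally integrable, the mean value inequality bounds the difference from above on a smaller ball, uniformly in $m$. As $V_{\xi_m}\to0$ off the axis, $\Phi_\infty(k',k')$ is bounded there. The same holds for $k''$, and the claim follows.

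So $\dist(\Phi_\infty,\Phi)$ is subharmonic on $\R^3$ minus the end points $c$ of the horizon rods. By \eqref{eq:distU} and the mean value inequality on balls of radius $R_c/2$, it is $O(|\log R_c|)$ near $c$. These singularities are removable, so the distance vanishes.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:diamond}}
Let $K$ be one of $v_-\pm v_+$, and put
\[
\Theta=e^{2\hat\nu}G(K,K)=e^{-3\gamma_\cH/2}\,e^{2\nu}N^2g(K,K).
\]
Then $\Theta\to1$ at infinity, and $\Theta=O(\rho^{1/2})$ at interior points of $\cH$. By \eqref{eq:onrod} and $\gamma_\cH\le0$, we have $\Theta\ge\det(v,K)^2$ on an axis rod with vector $v$. Since $\|v\|$ is the larger of the two numbers $|\det(v,K)|$, it suffices to show that $\Theta<1$ on every bounded axis rod.

By \eqref{eq:closed}, $\Theta_m=e^{2\hat\nu_m}G_m(K,K)$ equals $|\cX_j|^2$ for some $j\in\{s,s+1\}$. Let $\Sigma_m$ be the measure of Lemma~\ref{lem:hankel}. These measures have bounded mass and are supported in the union $\mathcal K$ of $\cH$ and the original corners. Along a subsequence they converge weakly to a measure $\Sigma$ of total mass $\mathsf a\operatorname{Id}$. Then $\Psi_{\Sigma_m}\to\Psi_\Sigma$ at all points outside $\mathcal K$, and $\Psi_\Sigma$ is continuous there.

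By Lemma~\ref{lem:approx} and \eqref{eq:nuhat}, $d\log(\Theta_m/\Theta)\to0$ on $\{\rho>0\}$. Since $|\varpi'(w)|\le1/R_w$, \eqref{eq:twosided} gives $1-Cr^{-2}\le\Theta_m\le1$ for large $r$, uniformly in $m$. Hence $\Theta_m\to\Theta$, and
\begin{equation}\label{eq:limit}
1-\Psi_\Sigma\le\Theta\le e^{-\Psi_\Sigma}\qquad\text{outside }\mathcal K .
\end{equation}
The function $\Psi_\Sigma$ tends to $0$ at every point of the axis outside the convex hull of the support of $\Sigma$. As $\Theta\to0$ in the interior of $\cH$, this convex hull contains $\cH$. In particular $\mathsf a>0$.

Suppose that $\Theta\ge1$ at a point $z$ of a bounded axis rod $J$. Then $\Psi_\Sigma(0,z)=0$, so $\sigma$ gives no mass to $(-\infty,z)\times(z,\infty)$. The matrices $\Sigma^-=\Sigma(-\infty,z)$ and $\Sigma^+=\Sigma(z,\infty)$ add up to $\mathsf a\operatorname{Id}$. In a basis that diagonalises both, we obtain
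\[
\Sigma^-_{11}\Sigma^+_{22}+\Sigma^-_{22}\Sigma^+_{11}=0 .
\]
If $\Sigma^-_{11}>0$, then $\Sigma^+_{22}=0$, so $\Sigma^-_{22}=\mathsf a$ and $\Sigma^+_{11}=0$. The case $\Sigma^-_{22}>0$ is the same. Thus $\Sigma^-=0$ or $\Sigma^+=0$.

Let $\Sigma^+=0$; the other case is symmetric. Then no horizon lies to the right of $J$, so the next rod $J'$ is an axis rod. At points of $J$ and of $J'$, \eqref{eq:twosided} and \eqref{eq:tails} give $|\cX_j|\to1$ and $\cX_s+\cX_{s+1}\to0$ as $m\to\infty$. By \eqref{eq:closed}, the vector $\alpha v_-+\beta v_+$ of either rod satisfies
\[
\alpha(\cX_s-\cX_{s+1})=\beta(\cX_s+\cX_{s+1})\qquad\text{for every }m .
\]
So $\alpha=0$, and both rods have the line $\R v_+$. This is impossible for adjacent axis rods. \qed

\section{An explicit family of metrics}\label{sec:family}

\subsection{The Weyl background}
A \emph{word} is a finite alternating sequence of the letters $H$ (horizon) and $B$ (bubble) that contains $H$. Given a word with $n$ letters and $\ell\in(0,\infty)^n$, lay out consecutive rods of lengths $\ell_1,\dots,\ell_n$, with corners $a_0<\dots<a_n=0$. Give the two semi-infinite rods the letter $O$. Let $\cH$ and $\cB$ be the unions of the rods with letters $H$ and $B$, and put $U=V_\cH$ and $W=V_\cB$.

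Let $\be_H,\be_B,\be_O$ be an orthonormal basis of $\R^3$. For a corner $a$, let $\bq_a$ be the vector of the letter on its right minus that of the letter on its left. The bubble--black hole sequences of \cite{EHO} are the Weyl metrics
\begin{equation}\label{eq:seed}
-e^{2U}dt^2+e^{2W}d\phi^2+\rho^2e^{-2U-2W}d\chi^2+e^{2\nu_0}(d\rho^2+dz^2),
\end{equation}
where, with $\xi=1$ on $\cB$, $\xi=\frac12$ on $\cH$, and $\xi=0$ elsewhere,
\[
e^{2\nu_0}=e^{-2U-2W+2\gamma_\xi+3\gamma_\cH/2}=e^{-2U-2W}\prod_{a<b}\cos(\theta_{ab}/2)^{-\bq_a\cdot\bq_b}.
\]

Call a function \emph{regular} at a point of the axis if it is real-analytic in $(\rho^2,z)$, or in $(x^2,y^2)$ if the point is a corner. Call it a \emph{unit} if it is also positive. The following standard facts \cite{ER,EHO} can be read off from \eqref{eq:weyl}. The three functions $e^{2U}$, $e^{2W}$, and $\rho^2e^{-2U-2W}$ are $\rho^2$ times a unit on the rods $H$, $B$, and $O$, respectively. They are $x^2$ or $y^2$ times a unit at the ends of these rods, and units elsewhere. The function $e^{2\nu_0}$ is a unit on each rod, and $R_ce^{2\nu_0}$ is a unit at a corner $c$. For the metric \eqref{eq:seed}, $\kappa(\partial_\chi)=1$ on the rods $O$. On the $j$th bounded rod, with $X=\partial_t$ or $X=\partial_\phi$ and $z$ a point of that rod,
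\begin{equation}\label{eq:seedkappa}
4\kappa(X)^2=\prod_{a<z<b}(b-a)^{\bq_a\cdot\bq_b}=e^{\partial_jP},\qquad P(\ell)=\sum_{a<b}\bq_a\cdot\bq_b\,\varphi(b-a).
\end{equation}
Here $\varphi(c)=c\log c-c$ and $\partial_j=\partial/\partial\ell_j$.

\subsection{The metrics}
For a parameter $\epsilon\ge0$ put
\begin{gather*}
Z=1-\epsilon z,\qquad \cR=|1-\epsilon\zeta|,\qquad \psi=\int\frac{\xi\,dw}{R_w}=-2W-U,\qquad S=\cR\int\frac{\xi\,dw}{(1-\epsilon w)R_w},\\
Y=\cR\coth S+Z,\qquad D=\frac{e^{-\psi}Y\sinh S}{\cR},\qquad A=\frac{D^{-1}-1}\epsilon,\\
I=\int\frac{\epsilon\,\xi\,dw}{1-\epsilon w},\qquad\lambda=\frac{\sinh I}\epsilon .
\end{gather*}
For $\epsilon=0$ we have $D=1$, and we take the limits $\lambda=\int\xi$ and $A=\int\xi(w)(z-w)R_w^{-1}dw$. Since $S>0$ and $\cR\ge|Z|$, both $Y$ and $D$ are positive on $\{\rho>0\}$. We define
\begin{equation}\label{eq:metric}
N=e^U,\qquad g=Ye^{2W}(d\phi+A\,d\chi)^2+\frac{\rho^2e^{-2U-2W}}Y\,d\chi^2+\frac{De^{2\nu_0}}{2\lambda Y}(d\rho^2+dz^2).
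\end{equation}
The torus part comes from a one-soliton transformation \cite{BZ} of \eqref{eq:seed}, tuned so that its pole $z=1/\epsilon$ is not a corner. For $\epsilon=0$ it is an Ehlers transformation. We check the equations directly.

\begin{lemma}\label{lem:vacuum}
The pair \eqref{eq:metric} solves the static vacuum equations on $\{\rho>0\}$.
\end{lemma}

\begin{proof}
By continuity we may assume $\epsilon>0$. With $h=e^{-\psi}Y$ we have
\[
G=h(d\phi+A\,d\chi)^2+\rho^2h^{-1}d\chi^2,\qquad 2\lambda he^{2\hat\nu}=De^{2\gamma_\xi}.
\]
In Ernst's form, the reduced equations ask for a real function $\eta$ such that $F_\pm=h\pm\eta$ satisfy
\begin{equation}\label{eq:ernst}
h\Delta F_\pm=|\nabla F_\pm|^2,\qquad \partial A=\frac{i\rho\,\partial\eta}{h^2},\qquad \partial\log(he^{2\hat\nu})=\frac{i\rho\,\partial F_+\partial F_-}{h^2}.
\end{equation}
Take $\eta=e^{-\psi}\cR/\sinh S$. Then $F_\pm=e^{-\psi}(\cR T+Z)$ with $T=\coth(S/2)$ and $T=\tanh(S/2)$, respectively. In both cases $dT=\frac12(1-T^2)\,dS$.

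Put $\tau=(Z+i\epsilon\rho)/\cR$, so that $|\tau|=1$. Differentiation, under the integral sign for $S$, gives
\[
\partial Z=-\tfrac12\epsilon,\qquad\partial\cR=-\tfrac12\epsilon\tau,\qquad\partial S=\tau\,\partial\psi .
\]
Also $\Delta\cR=2\epsilon^2/\cR$, and $\cR\Delta S=2\nabla\cR\cdot\nabla S$ because $S/\cR$ is harmonic. With $\Omega_T=\epsilon+\cR(\bar\tau+T)\partial\psi$, these identities yield
\begin{align*}
e^\psi\partial F_\pm&=-\tfrac12(1+\tau T)\,\Omega_T,\\
e^\psi\Delta F_\pm&=\frac{2\epsilon^2T}\cR+4\epsilon T\operatorname{Re}\bigl((\bar\tau+T)\partial\psi\bigr)+\Bigl(\frac{\cR T(1+T^2)}2+ZT^2\Bigr)|\nabla\psi|^2=\frac{2T}\cR|\Omega_T|^2 .
\end{align*}
Since $|1+\tau T|^2=2TY/\cR$ and $|\nabla F_\pm|^2=4|\partial F_\pm|^2$, the first equation of \eqref{eq:ernst} follows.

Next put $\Omega=\epsilon+2\cR(\bar\tau+\coth S)\partial\psi$. The product of the two values of $1+\tau T$ is $2\tau Y/\cR$, and $D=e^{-\psi}(\cosh S+\operatorname{Re}\tau\,\sinh S)$. We obtain
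\[
\partial\log\eta=-\frac{\tau\Omega}{2\cR},\qquad \partial\log D=\frac{i\epsilon\rho\,\tau\Omega}{2\cR Y},\qquad \frac{\partial F_+\partial F_-}{h^2}=(\partial\psi)^2+\frac{\epsilon\,\tau\Omega}{2\cR Y}.
\]
Together with $YD\eta=h^2$ and $2\partial\gamma_\xi=i\rho(\partial\psi)^2$, these give the other two equations.
\end{proof}

\subsection{The axis and the end}
\begin{lemma}\label{lem:units}
At every point of the axis, $Y$ and $D$ are units and $A$ is regular. On the bounded rods
\begin{equation}\label{eq:Daxis}
Y=2Z,\qquad \log D=I-2\int_{w<z}\frac{\epsilon\,\xi\,dw}{1-\epsilon w}.
\end{equation}
On the left and right semi-infinite rods, $D$ has the constant values $D_-=e^I$ and $D_+=e^{-I}$, and $A$ has constant values $A_-$ and $A_+=A_-+2\lambda$.
\end{lemma}

\begin{proof}
Away from $[a_0,0]$ the functions $\psi$, $\cR^2$, and $S/\cR>0$ are regular. So $\cR\coth S$ and $(\sinh S)/\cR$ are units, also where $\cR=0$. Moreover $\cR\coth S>|Z|$. Hence $Y$ and $D$ are units there.

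Near $[a_0,0]$ we have $Z>0$, so $\cR$ is a unit. The logarithm of
\[
\Xi_w=\frac{\cR+Z-\epsilon\mu_w^-}{\cR+Z+\epsilon\mu_w^+}
\]
has the $w$-derivative $\bigl(1-\cR/(1-\epsilon w)\bigr)/R_w$. Therefore $e^{S-\psi}=\prod_a\Xi_a^{\delta_a}$, where $\delta_a$ are the jumps of $\xi$. On the axis, $\Xi_a=(1-\epsilon a)/Z$ for $z\le a$, and $\Xi_a$ is the reciprocal of this for $a\le z<1/\epsilon$. So $e^{S-\psi}$ is a unit. Then $e^{-2S}=e^{4W+2U}e^{2(\psi-S)}$ is regular and vanishes on $[a_0,0]$. It follows that
\[
Y=\cR\,\frac{1+e^{-2S}}{1-e^{-2S}}+Z\qquad\text{and}\qquad D=e^{S-\psi}\,\frac{\cR(1+e^{-2S})+Z(1-e^{-2S})}{2\cR}
\]
are units. On the axis with $Z>0$ we get $D=e^{S-\psi}$, which is the formula in \eqref{eq:Daxis}. This also gives $D_\pm$, by analyticity beyond $z=1/\epsilon$. The statements on $A$ follow for $\epsilon>0$. For $\epsilon=0$ they follow from $A=\sum_a\delta_aR_a$.
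\end{proof}

Comparing \eqref{eq:metric} with \eqref{eq:seed}, we see that the vectors
\[
v_\pm=(D_\pm/2\lambda)^{1/2}(\partial_\chi-A_\pm\partial_\phi)
\]
vanish on the semi-infinite rods, with $\kappa(v_\pm)=1$. They have determinant $\pm1$ with respect to $(\partial_\phi,\partial_\chi)$, and $e^{-I/2}v_--e^{I/2}v_+=(2\lambda)^{1/2}\partial_\phi$. So if $0<\alpha\le\beta$ and $e^I=\beta/\alpha$, then
\begin{equation}\label{eq:u}
u=\alpha v_--\beta v_+=(2\lambda\alpha\beta)^{1/2}\partial_\phi
\end{equation}
vanishes on the bubbles. By \eqref{eq:seedkappa} and \eqref{eq:Daxis}, on the $j$th bounded rod
\begin{equation}\label{eq:kappa}
\kappa(u)^2=\alpha\beta\,e^{\partial_jP}\,\frac{(2\lambda Z)^2}D\quad\text{(bubble)},\qquad
\kappa(\partial_t)^2=\frac12\,e^{\partial_jP}\,\frac{2\lambda Z}D\quad\text{(horizon)}.
\end{equation}

\begin{lemma}\label{lem:smooth}
The map $\Phi$ of \eqref{eq:metric} is tame, and $2re^{2\nu}\to1$. Suppose that $\Lambda$ is a lattice in which $v_-$, $v_+$, and $u$ are primitive, that the vectors of adjacent axis rods form bases of $\Lambda$, and that $\kappa(u)=1$ on every bubble. Then \eqref{eq:metric} defines a toric static ALE black hole.
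\end{lemma}

\begin{proof}
The function $A-A_\pm$ is regular and vanishes on the corresponding semi-infinite rod. So it is divisible by $\rho^2$ along that rod, and by $x^2$ or $y^2$ at its end. Together with Lemma~\ref{lem:units} and the properties of \eqref{eq:seed}, this gives the local models.

It also gives the following description at a corner between two axis rods. In the angles $\phi_1,\phi_2$ dual to the rod vectors,
\[
g=c_0(dx^2+dy^2)+c_1x^2d\phi_1^2+c_2y^2d\phi_2^2+2c_3x^2y^2d\phi_1d\phi_2 ,
\]
where $c_0,c_1,c_2$ are units and $c_3$ is regular. The conditions $\kappa=1$ say that $c_1-c_0$ is divisible by $x^2$ and $c_2-c_0$ by $y^2$. Now $dx^2+x^2d\phi_1^2$ and $x^2d\phi_1$ are smooth in the Cartesian coordinate $xe^{i\phi_1}$, and likewise for $y$. So $g$ is a smooth metric. The same argument, with one polar pair, applies along an axis rod and at an end of a horizon rod. Along a horizon rod all coefficients are regular. Near the horizon $N$ is a unit times $\rho$, $x$, or $y$, which is a boundary defining function.

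For large $r$, the functions $U$, $W$, $\nu_0$, $D$, $Y/r$, and $A$ are real-analytic in $(1/r,z/r)$, up to $1/r=0$ and $z/r=\pm1$. At $1/r=0$ the first three vanish, and
\[
D=\cosh I-\frac zr\sinh I,\qquad \frac Yr=\frac D\lambda,\qquad A-A_-=\frac{\lambda(1+z/r)}{De^I}.
\]
Substituting these values into \eqref{eq:metric} gives exactly $g_0$. Pull $g$ back by $(\rho,z)\mapsto c(\rho,z)$ and divide by $c$. By the previous paragraph we obtain, on the region $1\le r\le2$ of $\R^4/\Gamma$, a family of smooth metrics that depends smoothly on $1/c$ and equals $g_0$ at $1/c=0$. Hence $g-g_0$ and $N-1$ are $O(1/r)$, with the corresponding bounds on all derivatives. The Euclidean radius is $(2r)^{1/2}$, so the end is ALE and $g$ is complete.
\end{proof}

\section{The balancing equations}\label{sec:balance}

Fix a word, numbers $0<\alpha\le\beta$, and a number $\kappa_j>0$ for each letter $H$. Put $I=\log(\beta/\alpha)$. The integral $\int\epsilon\xi(1-\epsilon w)^{-1}dw$ increases from $0$ to $\infty$ with positive derivative in $\epsilon$. So it equals $I$ for exactly one $\epsilon\ge0$. This $\epsilon$, and hence $\lambda$, is a real-analytic function of $I\ge0$ and of $\ell\in[0,\infty)^n\setminus\{0\}$. The \emph{balancing equations} for $\ell$ are $\kappa(u)=1$ on the bubbles and $\kappa(\partial_t)=\kappa_j$ on the horizon rods.

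Define
\begin{align*}
Q(\ell)&=2\int\xi\Bigl(\log\bigl(2\lambda(1-\epsilon w)\bigr)-\frac1{1-\epsilon w}\Bigr)dw-I\sum_j\ell_j,\\
E(\ell)&=P(\ell)+Q(\ell)+\log(\alpha\beta)\sum_{\text{bubbles}}\ell_j-\sum_{\text{horizons}}\ell_j\log(2\kappa_j^2).
\end{align*}
The function $Q$ is real-analytic on the same set as $\epsilon$.

\subsection{Concavity}
The next lemma is an integrated form of the hypermetric inequalities for points on a line \cite{DL}.

\begin{lemma}\label{lem:hyper}
For real numbers $w_1<\dots<w_m$ and $x_1,\dots,x_m$,
\[
\sum_{j<l}(-1)^{j+l}\,\frac{(x_l-x_j)^2}{w_l-w_j}\le0 .
\]
\end{lemma}

\begin{proof}
Let $m$ be odd, so that the signs $(-1)^{j+1}$ add up to $1$. For real $y_1,\dots,y_m$ put $f(y)=\sum_{y_j<y}(-1)^{j+1}$. Since $f$ takes integer values,
\[
\sum_{j<l}(-1)^{j+l}|y_l-y_j|=\int f(1-f)\,dy\le0 .
\]
Equality holds for $y_j=w_j$, because $f$ then takes only the values $0$ and $1$. Apply the inequality to $y_j=x_j-cw_j$ and integrate over $c\in[-C,C]$. For large $C$,
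\[
\int_{-C}^C|y_l-y_j|\,dc=C^2(w_l-w_j)+\frac{(x_l-x_j)^2}{w_l-w_j}.
\]
The terms with $C^2$ cancel by the equality case, and the claim follows. For even $m$, add a point with $x_{m+1}=0$ and let $w_{m+1}\to\infty$.
\end{proof}

\begin{lemma}\label{lem:concave}
The function $E$ is concave on $(0,\infty)^n$, and its critical points are the solutions of the balancing equations.
\end{lemma}

\begin{proof}
Let $I>0$. For $w_*>0$ put $\mathcal W(\ell,w_*)=2\int\xi\log(w_*-w)\,dw$. The function $\mathcal W-2Iw_*$ is concave in $w_*$ and stationary at $w_*=1/\epsilon$. Hence
\begin{equation}\label{eq:Qmax}
Q=\max_{w_*>0}\,(\mathcal W-2Iw_*)+2\log(2\sinh I)\int\xi-I\sum_j\ell_j .
\end{equation}
Lengthening the $j$th rod at a point $z$ moves everything on the left of $z$ to the left. So, with $\xi_j$ the value of $\xi$ on that rod,
\[
\partial_jQ=2\xi_j\log\bigl(2\sinh I\,(w_*-z)\bigr)+2\int_{w<z}\frac{\xi\,dw}{w_*-w}-I=2\xi_j\log(2\lambda Z)-\log D .
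\]
By \eqref{eq:kappa}, $\partial_jE=\log\kappa(u)^2$ on a bubble, and $\partial_jE=\log(\kappa(\partial_t)^2/\kappa_j^2)$ on a horizon rod.

The jump of $2\xi$ at a corner $a$ is $\bq_a\cdot(\be_B-\be_O)$. Integration by parts therefore gives
\[
\mathcal W=\sum_a\bq_a\cdot(\be_B-\be_O)\,\varphi(w_*-a).
\]
Thus $P+\mathcal W$ is the sum in \eqref{eq:seedkappa} with one more corner $w_*$, which has $\bq_{w_*}=\be_B-\be_O$. Its second derivative, when the corners move with velocities $x_a$, is
\[
\sum_{a<b}\bq_a\cdot\bq_b\,\frac{(x_b-x_a)^2}{b-a}.
\]
In each of the three coordinates, the non-zero entries of the vectors $\bq_a$ are $\pm1$ and alternate. By Lemma~\ref{lem:hyper}, $P+\mathcal W$ is jointly concave in $(\ell,w_*)$. Maximising over $w_*$ preserves concavity, and the remaining terms of $E$ are linear. Both assertions extend to $I=0$ by continuity.
\end{proof}

\subsection{Existence and uniqueness of the maximum}
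\begin{proposition}\label{prop:balance}
If $\alpha+\beta<1$, the balancing equations have exactly one solution $\ell\in(0,\infty)^n$.
\end{proposition}

\begin{proof}
Let $\ell_H$ be the total length of the horizon rods. Under $\ell\mapsto c\ell$ we have $\epsilon\mapsto\epsilon/c$ and $\lambda\mapsto c\lambda$. Moreover $\sum_{a<b}\bq_a\cdot\bq_b\,(b-a)=-2\sum_j\ell_j$. It follows that
\begin{equation}\label{eq:scaling}
E(c\ell)=cE(\ell)-\ell_H\,c\log c .
\end{equation}
So $E$ extends continuously to $[0,\infty)^n$, with $E(0)=0$. Rods of length zero can be deleted, and neighbouring bubbles merged, without changing $E$.

If $\ell_H=0$, a single bubble remains, of length $L$ say. Then $e^I=1+\epsilon L$ and $2\lambda=L(1+e^{-I})$. Also $P=-2\varphi(L)$ and $Q=2L\log(2\lambda)+IL-2L$. Therefore
\[
E=2L\log(\alpha+\beta)<0 .
\]
By continuity, $E$ is bounded above by a negative constant on the part of the simplex $\sum\ell_j=1$ where $\ell_H$ is small. With \eqref{eq:scaling} this shows that $E\to-\infty$ as $|\ell|\to\infty$. So $E$ attains its maximum on $[0,\infty)^n$. The maximum is positive, by \eqref{eq:scaling} with $\ell_H>0$ and small $c$.

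We show that every maximiser $\ell$ is interior. Suppose that $\ell_j=0$. Let $\be$ be the vector of the letter of this rod. Let $\be'$ and $\be''$ be those of the nearest rods of positive length on its left and right, which may be semi-infinite. Raising $\ell_j$ to $\delta$ changes $Q$ by $O(\delta)$, and changes $P$ by
\[
(\be-\be')\cdot(\be''-\be)\,\delta\log\delta+O(\delta).
\]
If $\be\notin\{\be',\be''\}$, the coefficient is $-1-\be'\cdot\be''<0$, so $E$ increases for small $\delta$. Hence $\be\in\{\be',\be''\}$ at every maximiser.

In particular, a bubble of length zero is separated from a bubble of positive length only by rods of length zero. Transferring half of that length to it does not change $E$. After finitely many transfers we reach a maximiser with the same horizon lengths in which all bubbles have positive length. The neighbours of each horizon rod then have positive length and carry the letters $B$ or $O$, so all horizon rods have positive length. But then no transfer can have been made, and $\ell$ is interior.

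By Lemma~\ref{lem:concave}, the solutions of the balancing equations are exactly the maximisers. If there were two, $E$ would be constant on the segment between them. By analyticity it would be constant on the intersection of their line with $(0,\infty)^n$. That intersection has an end point on the boundary, which would be a maximiser. This is a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We first combine Sections~\ref{sec:family} and~\ref{sec:balance}.

\begin{theorem}\label{thm:main}
Let $v_-$ and $v_+$ be independent primitive vectors of a lattice $\Lambda$, and let $u\in\Lambda$ be a primitive vector in their diamond. Choose a word. If it begins with $B$, assume that $(v_-,u)$ is a basis of $\Lambda$. If it ends with $B$, assume that $(u,v_+)$ is one. Then for each choice of surface gravities there is exactly one toric static ALE black hole whose bounded rods follow the word, with the rod vector $u$ on the bubbles.
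\end{theorem}

\begin{proof}
Since $v_\pm$ are primitive and $\|u\|<1$, the vector $u$ is parallel to neither of them. After changing signs, and reflecting $z$ if necessary, we have $u=\alpha v_--\beta v_+$ with $0<\alpha\le\beta$ and $\alpha+\beta<1$. Take $\ell$ from Proposition~\ref{prop:balance}. By \eqref{eq:u} and Lemmas~\ref{lem:vacuum} and~\ref{lem:smooth}, the metric \eqref{eq:metric} is a solution.

Conversely, let a solution be given, with rod lengths $\ell$, and translate $z$ so that its last corner is $0$. By Lemmas~\ref{lem:unique} and~\ref{lem:smooth}, it equals \eqref{eq:metric} for these lengths and $I=\log(\beta/\alpha)$. As it is smooth and has the given surface gravities, $\ell$ solves the balancing equations. So $\ell$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $|\Gamma|\le2$. By Proposition~\ref{prop:diamond} and Lemma~\ref{lem:lattice} there is no bounded axis rod. So there is exactly one bounded rod, a horizon rod. A quotient of a Schwarzschild--Tangherlini metric has the same rod data, and Lemma~\ref{lem:unique} proves (i).

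Let $|\Gamma|\ge3$, and take the lattice \eqref{eq:lattice}. By Lemma~\ref{lem:lattice}, Theorem~\ref{thm:main} applies to $u=u_0$ and the word $HB\cdots HB$ with $k$ letters $H$. The first horizon component is a lens space whose fundamental group has the order $q<|\Gamma|$, and the others are $S^1\times S^2$. So the solution is not a Schwarzschild--Tangherlini quotient, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Here $q=1$, so both $(v_-,u_0)$ and $(u_0,v_+)$ are bases of $\Lambda$. By Proposition~\ref{prop:diamond} and Lemma~\ref{lem:lattice}, every bounded axis rod has the vector $\pm u_0$. No two such rods are adjacent, so the bounded rods follow a word. There are four words with $k$ letters $H$, since a letter $B$ may be present or absent at each end. Theorem~\ref{thm:main} applies to each of them. For $k=1$ the words $H$, $HB$, and $BHB$ give the three horizons in the statement, and $BH$ is the mirror image of $HB$.
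\end{proof}

\begin{corollary}\label{cor:general}
Fix $\Lambda$ and $v_\pm$. A primitive vector is the vector of a bounded axis rod of some toric static ALE black hole if and only if it lies in the diamond. In every such black hole other than a Schwarzschild--Tangherlini quotient, each horizon component is $S^1\times S^2$ or a lens space whose fundamental group has order less than $|\Gamma|$.
\end{corollary}

\begin{proof}
The first statement follows from Proposition~\ref{prop:diamond} and from Theorem~\ref{thm:main} for the word $HBH$. For the second, Lemma~\ref{lem:unique} shows that there is more than one bounded rod. So each horizon rod has a bounded neighbour. The vectors $v,v'$ of its two neighbours then satisfy $|\det(v,v')|\le\|v\|\,\|v'\|<1$.
\end{proof}

\begin{example}
For the end $L(p,1)$ we have $\alpha=\beta=1/p$ and $\epsilon=0$. Let $b$ be the length of a bubble and $bc$ that of the horizon rod. For the word $HB$, the equation $\kappa(u)=1$ reads
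\[
(2+c)^2=p^2(1+c).
\]
This is the condition \cite[(3.10)]{LMP} for the solution of L\"u, Mei, and Pope, with $\xi_1=1/(1+c)$ and $\xi_2=1$ in their notation. For the black ring $BHB$ the two bubbles have equal length by uniqueness, and the equation is
\[
(4+c)^2(1+c)=p^2(2+c)^2 .
\]
For $p=3$ it becomes $c^3=12c+20$, so $c\approx4.11$. For $p=2$ neither equation has a positive root, in agreement with Theorem~\ref{thm:A}(i).
\end{example}

\end{document}
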